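\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1: }}{\hfill$\Box$\par\bigskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ginv}{\mathcal G_{\mathrm{inv}}}
\newcommand{\Pinv}{\mathcal P_{\mathrm{inv}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Nearest-neighbor probabilistic cellular automata with positive rates, a unique translation-invariant stationary measure and a quasi-periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq3$ and every angle $\tau$ we give a probabilistic cellular automaton on $\Z^d$ which rotates a circle of translation-invariant measures by exactly $\tau$. The local state space is $\Z_q$, the sites are updated independently by an explicit nearest-neighbor rule, and all transition probabilities are positive. The mixtures of the rotating measures attract every translation-invariant initial law. For irrational $\tau/2\pi$ there is exactly one translation-invariant stationary measure. Jahnel and K\"ulske obtained this non-ergodic behavior with dependent updates of infinite range. We also construct a time-periodic nearest-neighbor interacting particle system with the corresponding properties.
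\end{abstract}

\section{Introduction}

A finite Markov chain with positive transition probabilities forgets its initial state. An infinite lattice system need not do so. It may remember which of several equilibria it started from, and it may also remember the phase of a collective oscillation. In the second case it can be non-ergodic without a choice between equilibria. We ask how simple the microscopic rule of such a system can be.

Chassaing and Mairesse \cite{ChMa11} found a non-ergodic probabilistic cellular automaton (PCA) with a unique stationary measure. It has an orbit of period two, and some of its transitions are deterministic. Orbits of period two with positive rates appear in \cite{DaLoRo02}. Error-correcting automata \cite{GaRe88,Ga01} sustain much more complicated trajectories under noise, including aperiodic ones \cite{MiTa26}, but these constructions come without a uniqueness statement.

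Maes and Shlosman \cite{MaSh11} conjectured that driven nearest-neighbor clock models in three dimensions have rotating states. Inspired by this, Jahnel and K\"ulske constructed $\Z_q$-valued dynamics with a rotating circle of measures and a unique translation-invariant stationary measure, in continuous time \cite{JaKu14} and in discrete time \cite{JaKu15}. K\"oppl and Jahnel \cite{KoJa24} extended the continuous-time result to $d=1,2$ by means of long-range interactions. For $d=1$ and finite range, time-periodicity is excluded in continuous time \cite{Mo95}. The constructions in \cite{JaKu14,JaKu15,KoJa24} coarse-grain a rotator model. Their transition probabilities are expectations in a constrained infinite-volume Gibbs measure and have infinite range.

\medskip
The purpose of this paper is to obtain the phenomenon of \cite{JaKu15} for a PCA in the strict sense, with a nearest-neighbor rule and positive rates. The same method gives a nearest-neighbor version of \cite{JaKu14}. To our knowledge these are the first finite-range examples of either kind with a finite local state space.

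\subsection{Strictly local dynamics in discrete time -- Main result}

We regard $\Z_q$ as the subgroup of $S^1=\R/2\pi\Z$ generated by $\iota=2\pi/q$. Let $\Omega=(\Z_q)^{\Z^d}$ and let $\Pinv$ be the set of translation-invariant probability measures on $\Omega$, with the weak topology. A \emph{strict PCA} is a Markov kernel $M(\sigma,d\eta)=\bigotimes_xp_x(d\eta_x|\sigma)$, where the $p_x$ are the translates of one rule depending on finitely many coordinates of $\sigma$. It has \emph{positive rates} if $p_x(a|\sigma)>0$ for all $a$ and $\sigma$.

For $0<r<1$ and $N\geq2$ consider the positive, even trigonometric polynomial
\begin{equation}\label{w}
w(\theta)=\prod_{j=1}^N(1-r^{2j})\,\bigl|1+r^{2j-1}e^{i\theta}\bigr|^2
=\sum_{|k|\leq N}\hat w(k)e^{ik\theta}.
\end{equation}
This is the product formula for the Villain weight, stopped after $N$ factors. For $\tau\in S^1$ let $M_\tau$ be the PCA with rule
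\begin{equation}\label{rule}
p_{\tau,x}(a|\sigma)=\frac1{Z_x(\sigma)}\prod_{y:\,|y-x|\leq1}w(a-\sigma_y-\tau),\qquad a\in\Z_q,
\end{equation}
where $|\cdot|$ is the $\ell^1$-norm and $Z_x$ normalizes. It is a strict nearest-neighbor PCA with positive rates. It commutes with the lattice symmetries and with the joint rotation of all spins by an element of $\Z_q$.

\begin{thm}\label{main}
Let $d\geq3$. There are $r$ and $N$ such that for every $q>2(2d+1)N$ there exist $m>0$ and a set $\mathcal I=\{\nu_\ph:\ph\in S^1\}\subset\Pinv$ for which the following holds, for all $\tau\in S^1$.
\begin{enumerate}
\item The single-site observable $\psi(\sigma)=e^{i\sigma_0}/m$ satisfies $\nu_\ph(\psi)=e^{i\ph}$, and $\nu\mapsto\nu(\psi)$ is a homeomorphism from $\mathcal I$ to the unit circle.
\item $M_\tau\nu_\ph=\nu_{\ph+\tau}$ for all $\ph$.
\item For every $\nu\in\Pinv$, all limit points of $(M_\tau^n\nu)_{n\geq0}$ are mixtures of the $\nu_\ph$.
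\item The stationary measures in $\Pinv$ are the mixtures $\int\nu_\ph\,\pi(d\ph)$ with $\pi$ invariant under the rotation by $\tau$. In particular:
\begin{enumerate}
\item If $\tau/2\pi$ is irrational, the uniform mixture $\nu_*$ is the only stationary measure in $\Pinv$. Every orbit in $\mathcal I$ is dense in $\mathcal I$ and does not converge to $\nu_*$.
\item If $\tau/2\pi$ is rational, there is a continuum of periodic orbits and of extremal stationary measures in $\Pinv$.
\end{enumerate}
\end{enumerate}
\end{thm}

In Theorem 1.1 of \cite{JaKu15} the dependence on the past and the dependence between simultaneous updates decay exponentially, with exponents $\alpha_1,\alpha_2$ which are made large by increasing $q$. Theorem \ref{main} reaches $\alpha_1=\alpha_2=\infty$ at finite $q$. In addition all transitions have positive probability, the order parameter is a function of one spin, and part 3 controls all translation-invariant initial laws. The increments in \cite{JaKu15} take only the values $0$ and $\iota$. We do not keep this feature, which is incompatible with positive rates.

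As in \cite{JaKu14,JaKu15,KoJa24}, uniqueness is proved within $\Pinv$. We do not exclude other stationary measures; see \cite[Question 1]{MaTa26} for the related open problem. Nor do we claim stability under general perturbations of the rule.

\subsection{The continuous-time counterpart}

Let $\sigma^{x,b}$ be $\sigma$ with the spin at $x$ replaced by $b$. An interacting particle system (IPS) with rates $c_x(\sigma,b)$ has generator
$$
Lf(\sigma)=\sum_{x\in\Z^d}\sum_{b\in\Z_q}c_x(\sigma,b)\bigl(f(\sigma^{x,b})-f(\sigma)\bigr)
$$
and semigroup $(S_t)_{t\geq0}$. The next result replaces the exponentially localized rates of \cite{JaKu14} and \cite[Theorem 1.2]{JaKu15} by nearest-neighbor rates, which are given in \eqref{rates}.

\begin{thm}\label{ips}
For $d$ and $q$ as in Theorem \ref{main} there are translation-invariant and $\Z_q$-invariant rates $c_x(\sigma,b)$, depending only on the spins at $x$ and its nearest neighbors, a number $\tilde m>0$ and measures $\tilde\nu_\ph\in\Pinv$, $\ph\in S^1$, such that:
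\begin{enumerate}
\item $\tilde\nu_\ph(e^{i\sigma_0})=\tilde me^{i\ph}$.
\item $S_t\tilde\nu_\ph=\tilde\nu_{\ph+t}$ for all $t\geq0$.
\item For every $\nu\in\Pinv$, all limit points of $S_t\nu$ as $t\to\infty$ are mixtures of the $\tilde\nu_\ph$.
\item The uniform mixture is the only stationary measure in $\Pinv$.
\end{enumerate}
One may require either that all rates are positive, or that the positive rates are exactly those of the jumps $\sigma_x\to\sigma_x+\iota$.
\end{thm}

Thus rotating states occur in a nearest-neighbor clock dynamics. Our rates differ from those of \cite{MaSh11}, and we do not address the conjectures for their particular model.

\subsection{Ideas of the proof}

We follow \cite{JaKu14,JaKu15} in transferring the broken symmetry of a rotator model to a discrete system. The transfer itself is different.

A. Instead of integrating the rotator measure over arcs, we evaluate its densities on a grid. For the weight \eqref{w} these densities are trigonometric polynomials, so sums over a sufficiently fine grid equal integrals, wherever the grid is placed. The discrete model is then still a nearest-neighbor model, and it retains the full circle of phases. Moving the grid produces the dynamics (Section \ref{model}). A discrete model with a circle of phases and a quasilocal specification was found in \cite{EnKuOp11}. Polynomial Boltzmann weights are familiar from loop models \cite{DoMuNiSc81}.

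B. The price is that the theory of the cosine interaction, in particular the description of its phases in \cite{FrPf83}, does not apply to $w$. In Section \ref{order} we prove symmetry breaking by a second moment argument in the Fourier representation. We average over the unpredictable paths of \cite{BePePe98}, an idea taken from \cite{AbMaMoSlSr18,GaSp22}.

C. The main work is to show that there are no further translation-invariant phases (Section \ref{phases}). We perturb the model on widely separated blocks and add a magnetic field there. If the field is of order one, Ginibre's duplicated variables \cite{Gi70} identify the effect of the perturbation. A Lee--Yang theorem, derived from the theory of matching polynomials \cite{HeLi72,LiSo81}, lets us continue this information analytically to zero field. Analytic continuation in a field has been used to compare states of ferromagnets in \cite{MeMiPf84}, and the last step adapts an argument of Lebowitz \cite{Le77}.

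D. The entropy method \cite{Ho71,Ku84,DaLoRo02,JaKu15,JaKu19} shows that translation-invariant limit points come from Gibbs measures. For our dynamics it is short, and we include it in Section \ref{entropy}.

\section{Equilibrium model and rotation dynamics}\label{model}

\subsection{Rotators and their grid samples}

Throughout, $G$ is either $\Z^d$ or the doubling graph $\DD$ of the PCA (compare \cite{KoVa80}). The latter has vertex set $\Z^d\times\{0,1\}$ and edges $(x,0)\sim(y,1)$ for $|x-y|\leq1$. The map $(x,i)\mapsto(x,i+|x|\bmod2)$ identifies it with two copies of $\Z^d$ joined by rungs. Hence both graphs are vertex-transitive of degree $\Delta\leq2d+1$, have one end, contain an isometric copy of $\Z^3$, and have a cycle space generated by $4$-cycles. Translations act on the coordinate $x$, and $f_a$ denotes the translate of a function $f$ by $a\in\Z^d$. The box $\La_n$ consists of the vertices with $x\in[-n,n]^d$. For finite $\La$ let $E_\La$ be the set of edges meeting $\La$ and $\partial\La$ the outer vertex boundary.

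\medskip
\emph{The continuous model:} For $\theta\in(S^1)^G$ put $z_x=e^{i\theta_x}$ and
$$
W_\La(\theta)=\prod_{\{x,y\}\in E_\La}w(\theta_x-\theta_y).
$$
A Gibbs measure is a probability measure under which $\theta_\La$, given the other spins, has a density proportional to $W_\La$, for all finite $\La$. Densities and integrals refer to normalized Lebesgue measure. Let $\Ginv$ be the set of translation-invariant Gibbs measures, and let $\mu_\La$ be the finite-volume measure with $\theta=0$ outside $\La$. Sections \ref{order} and \ref{phases} prove the following theorem.

\begin{thm}\label{circle}
For $d\geq3$ there are $r$ and $N$ such that the following holds on both graphs. The limit $\mu_0=\lim_{\La\uparrow G}\mu_\La$ exists and is invariant under all graph automorphisms, and $m:=\mu_0(z_x)$ is positive. If $\mu_\ph$ denotes $\mu_0$ with all spins rotated by $\ph$, then every element of $\Ginv$ equals $\int\mu_\ph\,\pi(d\ph)$ for a unique probability measure $\pi$ on $S^1$.
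\end{thm}

\emph{The discrete model:} Let $q>2\Delta N$ and fix offsets $\alpha\in(S^1)^G$. An \emph{$\alpha$-grid Gibbs measure} is defined with the same weights $W_\La$, but with the spin at $x$ in $\alpha_x+\Z_q$ and with counting measure as reference measure.

\medskip
\emph{The relation between the two models:} A trigonometric polynomial $P$ of degree less than $q$ satisfies
\begin{equation}\label{quad}
\frac1q\sum_{a\in\Z_q}P(a+\beta)=\int P(\theta)\,d\theta\qquad\text{for all }\beta\in S^1.
\end{equation}
If its degree is less than $q/2$, it is determined by its values on $\beta+\Z_q$. The marginal on $\La$ of a Gibbs measure $\mu$ has the density
\begin{equation}\label{density}
\rho_\La(\theta_\La)=\int\mu(d\eta)\,\frac{W_\La(\theta_\La\eta_{\La^c})}{\int W_\La(\theta'_\La\eta_{\La^c})\,d\theta'_\La},
\end{equation}
a trigonometric polynomial of degree at most $\Delta N$ in each variable.

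\begin{prop}\label{sampling}
The formula $(T_\alpha\mu)(\sigma_\La)=q^{-|\La|}\rho_\La(\sigma_\La)$ defines an affine bijection $T_\alpha$ from the Gibbs measures to the $\alpha$-grid Gibbs measures. It preserves the expectation of $z_x$. If $\alpha$ is translation-invariant, it commutes with translations.
\end{prop}

\begin{pf}
By \eqref{quad} the proposed marginals are normalized and consistent. If $\La$ contains $x$ and its neighbors, then by \eqref{density}
\begin{equation}\label{factor}
\rho_\La(\theta_\La)=\prod_{y\sim x}w(\theta_x-\theta_y)\times(\text{a function not depending on }\theta_x).
\end{equation}
This gives the single-site DLR equations, which suffice because $w>0$. The map is injective since each $\rho_\La$ is determined by its grid values.

Given a grid Gibbs measure $\nu$, define $\rho_\La$ by \eqref{density} with $\nu$ in place of $\mu$. By \eqref{quad}, applied to the denominator, and the DLR equations, $q^{-|\La|}\rho_\La(\sigma_\La)=\nu(\sigma_\La)$ on the grid. For $\La\subset\La'$ the polynomials $\rho_\La$ and $\int\rho_{\La'}\,d\theta_{\La'\setminus\La}$ therefore agree on the grid, again by \eqref{quad}, and hence everywhere. So the probability densities $\rho_\La$ define a measure $\mu$. It is Gibbs by \eqref{factor}, and $T_\alpha\mu=\nu$. The claim about $z_x$ is \eqref{quad} for $z_x\rho_{\{x\}}$, and the last claim is clear.
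\end{pf}

With $r$ and $N$ from Theorem \ref{circle} we define $\tilde\nu_\ph=T_0\mu_\ph$ for $G=\Z^d$. For $G=\DD$ we let $\nu_\ph$ be the marginal of $T_0\mu_\ph$ on the layer $\Z^d\times\{0\}$. The cylinder probabilities of these measures are trigonometric polynomials in $\ph$.

\subsection{The updating mechanisms}

By \eqref{quad} the normalization $Z_x$ in \eqref{rule} does not depend on $\tau$. Let $\alpha(\tau)$ be the offset on $\DD$ which is $0$ on layer $0$ and $-\tau$ on layer $1$. For a law $\nu$ on $\Omega$ let $Q_\nu(d\sigma,d\eta)=\nu(d\sigma)M_\tau(\sigma,d\eta)$. We identify a pair $(\sigma,\eta)$ with the configuration on $\DD$ which equals $\sigma$ on layer $0$ and $\eta-\tau$ on layer $1$.

\begin{prop}\label{rotation}
We have $Q_{\nu_\ph}=T_{\alpha(\tau)}\mu_\ph$ and $M_\tau\nu_\ph=\nu_{\ph+\tau}$.
\end{prop}

\begin{pf}
Consider $T_{\alpha(\tau)}\mu_\ph$. Its marginal on layer $0$ does not involve the offset of layer $1$, so it is $\nu_\ph$. Given layer $0$, the spins of layer $1$ are independent by the DLR equations, and $\eta_x$ has law \eqref{rule}. This is the first claim. With $\rho$ the densities of $\mu_0$, the probability of $\eta_\La$ is $q^{-|\La|}\rho_{\La\times\{1\}}(\eta_\La-\tau-\ph)$. This equals $\nu_{\ph+\tau}(\eta_\La)$, because $\mu_0$ is invariant under the exchange of the layers.
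\end{pf}

For continuous time let $G=\Z^d$. Let $p_x(a)$ be the probability on $\Z_q$ proportional to $\prod_{y\sim x}w(a-\sigma_y)$, and put
$$
Y_x(a)=\sum_{y\sim x}\frac{w'}{w}(a-\sigma_y),\qquad
J_x(a)=1+2d\Bigl\|\frac{w'}w\Bigr\|_\infty+\frac1q\sum_{j=1}^qj\,(p_xY_x)(a+j\iota).
$$
These depend on $\sigma$ only through the neighbors of $x$, and $J_x\geq1$. The function $p_xY_x$ is the derivative of a trigonometric polynomial, so its sum over $\Z_q$ vanishes by \eqref{quad}. Consequently $J_x(a)-J_x(a-\iota)=p_x(a)Y_x(a)$. For $\lambda\geq0$ define
\begin{equation}\label{rates}
c_x(\sigma,b)=\frac{J_x(\sigma_x)}{p_x(\sigma_x)}1_{b=\sigma_x+\iota}+\lambda\,p_x(b).
\end{equation}
The cases $\lambda>0$ and $\lambda=0$ give the two versions of Theorem \ref{ips}. The flux $J_x(a,b)=p_x(a)c_x(\sigma^{x,a},b)$ satisfies, for every function $f$ on $\Z_q$,
\begin{equation}\label{flux}
\sum_{a,b}J_x(a,b)\bigl(f(b)-f(a)\bigr)=-\sum_bp_x(b)Y_x(b)f(b).
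\end{equation}

\begin{prop}\label{rotationips}
For the rates \eqref{rates} we have $S_t\tilde\nu_\ph=\tilde\nu_{\ph+t}$.
\end{prop}

\begin{pf}
Let $f$ depend on the spins in $\La$. Differentiate $\tilde\nu_\ph(f)=q^{-|\La|}\sum_{\sigma_\La}\rho_\La(\sigma_\La-\ph)f(\sigma_\La)$ in $\ph$. By \eqref{quad}, $\partial_x\rho_\La$ is the grid average of $\partial_x\rho_{\La\cup\partial\La}$ over the spins in $\partial\La$. So \eqref{factor} gives
$$
\frac d{d\ph}\tilde\nu_\ph(f)=-\sum_{x\in\La}\tilde\nu_\ph\bigl(fY_x(\sigma_x)\bigr)=\tilde\nu_\ph(Lf),
$$
where the second equality follows from \eqref{flux} and the DLR equations. Local functions form a core for a finite-range generator, so the identity extends to the domain of $L$. Hence $s\mapsto\tilde\nu_{\ph+s}(S_{t-s}f)$ is constant on $[0,t]$.
\end{pf}

\section{Symmetry breaking and unpredictable paths}\label{order}

In this section we choose $r$ and $N$, simultaneously for both graphs. Fix a vertex $o$ and an isometric copy of $\Z^3$ in $G$ with origin $o$.

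\begin{lem}\label{paths}
There are $\eps\in(0,1)$ and a random infinite self-avoiding path $\gamma$ in $\Z^3$ starting at $o$ such that two independent copies satisfy
$$
\E\exp\Bigl(2\eps\sum_{x\in\gamma,\,y\in\gamma'}e^{-|x-y|}\Bigr)\leq\frac{17}{16}.
$$
\end{lem}

\begin{pf}
By \cite[Theorem 1.4]{BePePe98} there is a process $(V_n)$ on $\Z$ with $V_0=0$ and steps $\pm1$ such that $\Prob(V_{n+k}=j\,|\,V_0,\dots,V_n)\leq Ck^{-3/4}$ for all $n$, $j$ and $k\geq1$. With an independent copy $\tilde V$ put $\Gamma_n=(n,V_n,\tilde V_n)$, and join consecutive points by changing the three coordinates in order. The sum in the statement is at most $C\sum_nU(\Gamma_n)$, where $U(x)=\sum_ke^{-|x-\Gamma'_k|}$. The sum of $U$ over any plane $\{x_1=n\}$ is bounded by a constant. Therefore
$$
\E\Bigl[\sum_{k\geq0}U(\Gamma_{n+k})\Bigm|\Gamma_0,\dots,\Gamma_n,\gamma'\Bigr]\leq C\sum_{k\geq0}(1+k)^{-3/2}=:C_1.
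$$
Ordering the indices and conditioning successively gives $\E(\sum_nU(\Gamma_n))^j\leq j!\,C_1^j$. The claim follows for small $\eps$.
\end{pf}

The paths will have to avoid a sparse set of closed edges. Call two edges \emph{adjacent} if they lie on a common $4$-cycle. A \emph{cut} is the set of edges between two complementary connected vertex sets. Every cut is connected for this adjacency \cite{Ti13}. Indeed, if it splits into nonempty parts $\Pi_1,\Pi_2$ with no $4$-cycle meeting both, then every $4$-cycle, and hence every cycle, has an even number of edges in $\Pi_1$. But there is a cycle which crosses each part exactly once.

Let $\La\ni o$ be finite and let $\omega$ declare each edge open or closed. Define $X=X(\gamma,\omega)\subset E_\La$ by exploration: include the edges of $\gamma$ in $E_\La$, and whenever an included edge is closed, include all edges of $E_\La$ adjacent to it. We call $(X,\omega|_X)$ the \emph{outcome}. It is \emph{successful} if $X$ contains an open path from $\La^c$ to $o$. If the edges are independent and $\gamma$ is given, the probability of an outcome is the product of the single-edge probabilities over $X$.

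\begin{lem}\label{perc}
For every $K\geq1$ there is $\delta\in(0,1/2)$ such that the following holds whenever the edges are closed independently with probabilities at most $\delta$.
\begin{enumerate}
\item Almost surely there is at most one infinite open cluster.
\item For all $\La$ and $\gamma$ the outcome is successful with probability at least $1/2$.
\item Let $\gamma,\omega,\gamma',\omega'$ be independent, with explored sets $X,X'$. Put $\eps_e=\eps$ if $e$ is open in both $\omega$ and $\omega'$, and $\eps_e=K$ otherwise. Then $\E\prod_{e\in X\cap X'}(1+\eps_e)\leq17/16$.
\end{enumerate}
\end{lem}

\begin{pf}
Two infinite open clusters are separated by a closed cut, which is infinite because $G$ has one end. For small $\delta$ there is no infinite chain of adjacent closed edges. This proves part 1.

If the outcome is not successful, the set $A$ reached from $o$ by open edges of $X$ lies in $\La$. Let $\Pi\subset E_\La$ be the cut formed by the edges between $A$ and the infinite component of its complement. The path $\gamma$ crosses $\Pi$, and every edge of $\Pi\cap X$ is closed. Since $\Pi$ is connected, all of it is explored and closed. There are at most $C^n$ cuts with $n$ edges around $o$, so the probability of failure is at most $\sum_{n\geq1}(C\delta)^n$. This proves part 2.

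For part 3, divide the edges which are closed in $\omega$ or $\omega'$ into components, linking edges at distance at most $3$. Let $e\in X\cap X'$. Unless $e$ lies on both paths and is open in both configurations, it is within distance $1$ of a component which is itself within distance $1$ of both paths. So the product is at most $(1+\eps)^{|\gamma\cap\gamma'|}\prod_FK_1^{|F|}$, where $F$ runs over these components, $|\gamma\cap\gamma'|$ counts common vertices, and $K_1$ depends only on $K$ and $d$. A union bound over the possible families of components gives
$$
\E\Bigl[\prod_FK_1^{|F|}\Bigm|\gamma,\gamma'\Bigr]\leq\exp\sum_F(2\delta K_1)^{|F|}.
$$
On the right, $F$ runs over all finite linked edge sets within distance $1$ of some $x\in\gamma$ and some $y\in\gamma'$. For given $x,y$ there are at most $C^n$ such sets of size $n$, and none with $n<|x-y|/C$. For small $\delta$ the sum is thus at most $\eps\sum_{x\in\gamma,y\in\gamma'}e^{-|x-y|}$, and Lemma \ref{paths} applies.
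\end{pf}

For $c>0$ we split the weight into a closed and an open part,
\begin{equation}\label{split}
w_{\rm cl}(\theta)=c+2\hat w(N)\cos N\theta,\qquad w_{\rm op}=w-w_{\rm cl},\qquad g=w_{\rm op}/w.
\end{equation}
Two features will matter: $w_{\rm op}$ has degree at most $N-1$, and $w_{\rm cl}$ has period $2\pi/N$. The finite form of Jacobi's triple product identity reads
\begin{equation}\label{jacobi}
\hat w(k)=r^{k^2}\frac{P_{2N}P_N}{P_{N+k}P_{N-k}}>0\quad(|k|\leq N),\qquad P_n=\prod_{j=1}^n(1-r^{2j}).
\end{equation}
For a function $u$ on $\{-N,\dots,N\}$ put $\langle u\rangle_\theta=w(\theta)^{-1}\sum_ku(k)\hat w(k)e^{ik\theta}$. This is the integral of $u$ for a complex measure of total mass one. The real functions
$$
u_{\rm cl}(k)=\hat w_{\rm cl}(k)/\hat w(k),\qquad u_j(k)=\hat w_{\rm op}(k-j)/\hat w(k)\quad(j=0,\pm1)
$$
satisfy
\begin{equation}\label{means}
\langle u_{\rm cl}\rangle_\theta=1-g(\theta),\qquad\langle u_j\rangle_\theta=e^{ij\theta}g(\theta),
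\end{equation}
the latter because of the degree of $w_{\rm op}$. Let $R_\theta(u,u')=\langle uu'\rangle_\theta/(\langle u\rangle_\theta\langle u'\rangle_\theta)$.

\begin{lem}\label{parameters}
One can choose $r,K,c,N$ such that, with $\delta$ from Lemma \ref{perc} and for all $\theta$,
$$
0<1-g(\theta)\leq\delta,\qquad|R_\theta(u_j,u_{j'})-1|\leq\eps,\qquad|R_\theta(u_{\rm cl},u)-1|\leq K,
$$
where $j,j'\in\{0,\pm1\}$ and $u$ is any of the four functions.
\end{lem}

\begin{pf}
Choose $r$ with $r^{-2}-1<\eps$. Let $\vartheta(\theta)=\sum_{k\in\Z}r^{k^2}e^{ik\theta}>0$ and $K=\vartheta(0)+4$. This fixes $\delta$. Let $N\to\infty$ with $c$ small and fixed. By \eqref{jacobi}, $\hat w(k)/r^{k^2}$ tends to $1$ and is bounded above and below uniformly in $|k|\leq N$. In particular $|uu'\hat w|(k)\leq Cr^{k^2-4|k|}$, and all quantities converge uniformly in $\theta$.

In the limit $1-g=c/\vartheta$ and $u_{\rm cl}=c1_{k=0}$. So $R_\theta(u_{\rm cl},u)=u(0)/\langle u\rangle_\theta$, which equals $\vartheta(\theta)$ for $u=u_{\rm cl}$ and has modulus at most $2$ otherwise. The identity
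$$
(k-j)^2+(k-j')^2-k^2=(k-j-j')^2-2jj'
$$
shows that the limit of $R_\theta(u_j,u_{j'})$ tends to $r^{-2jj'}$ as $c\downarrow0$, uniformly in $\theta$. It remains to take first $c$ small and then $N$ large.
\end{pf}

These parameters are fixed from now on. Orient the edges and let $\nabla_e\theta$ be the increment of $\theta$ along $e$. Under $\Prob_\theta$ the edges are open independently with probabilities $g(\nabla_e\theta)$.

We also use the usual \emph{embedded Ising model}. Write the spins as unit vectors in some orthonormal frame and condition $\mu_\La$ on all first components. Since $w(\theta)$ is an increasing function of $\cos\theta$, the signs of the second components form a ferromagnetic Ising model. Its boundary field has the sign of the second component of the boundary spins.

\begin{prop}\label{lro}
For all finite $\La\ni o$ we have $\mu_\La(\cos\theta_o)\geq2^{-3/2}$.
\end{prop}

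\begin{pf}
For a function $O$ of $k\in\{-N,\dots,N\}^{E_\La}$ let $\langle O\rangle_\theta$ be its integral for the product of the complex measures $\langle\cdot\rangle_{\nabla_e\theta}$. Integrating over $\theta_\La$ shows that $\mu_\La(\langle O\rangle_\theta)$ is a positive multiple of $\sum_kO(k)\prod_e\hat w(k_e)$, summed over the $k$ with zero divergence in $\La$. Hence
\begin{equation}\label{square}
\mu_\La(\langle O^2\rangle_\theta)\geq0\qquad\text{for real }O.
\end{equation}
For each successful outcome select a self-avoiding open path in $X$ from $\La^c$ to $o$, and let $j_e\in\{0,\pm1\}$ be the unit flow along it. Define
$$
O^\pm_\gamma(k)=\sum_{\text{successful outcomes}}\ \prod_{e\in X\text{ closed}}u_{\rm cl}(k_e)\prod_{e\in X\text{ open}}u_{\pm j_e}(k_e),
$$
and let $O$ be the average of $(O^+_\gamma-O^-_\gamma)/2$ over $\gamma$. By \eqref{means}, the integral of each summand is $e^{\pm i\theta_o}$ times the $\Prob_\theta$-probability of the outcome. So $\langle O\rangle_\theta=i\,s(\theta)\sin\theta_o$, where $s(\theta)\geq1/2$ is the probability of success.

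The integral of a product of two summands is the product of their integrals times one factor $R$ for each $e\in X\cap X'$. Lemmas \ref{parameters} and \ref{perc} therefore give, for every $\theta$,
$$
\bigl|\langle O^2\rangle_\theta+s(\theta)^2\sin^2\theta_o\bigr|\leq\E\prod_{e\in X\cap X'}(1+\eps_e)-1\leq\frac1{16}.
$$
With \eqref{square} we obtain $\mu_\La(\sin^2\theta_o)\leq1/4$, that is, $\mu_\La(\cos2\theta_o)\geq1/2$.

Finally condition on all values $\cos\theta_x+\sin\theta_x$. By Griffiths' first inequality for the embedded Ising model, the conditional mean of $\cos\theta_o-\sin\theta_o$ is nonnegative. Since $\cos2\theta=(\cos\theta+\sin\theta)(\cos\theta-\sin\theta)$, this yields
$$
\mu_\La(\cos2\theta_o)\leq\sqrt2\,\mu_\La(\cos\theta_o-\sin\theta_o)=\sqrt2\,\mu_\La(\cos\theta_o).
$$
\end{pf}

\section{Translation-invariant phases and Lee--Yang zeros}\label{phases}

\subsection{Duplicated variables}

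For a pair of configurations write $\theta=u-v$ and $\theta'=u+v$. If $u,v$ are independent and uniform, so are $\theta,\theta'$. A \emph{monomial} is a finite product of factors $\cos u_x,\sin u_x,\cos v_x,\sin v_x$ with even total degree at each site. Monomials are functions of $(\theta,\theta')$ and span all real trigonometric polynomials. Let $\mathcal C$ be the cone of their nonnegative linear combinations.

Three commuting involutions act on pairs: the exchange of $\theta$ and $\theta'$, the negation of all spins, and the rotation of all spins by $\pi$. A function which each of them multiplies by a sign has a \emph{type} in $\{\pm1\}^3$, and every function is a sum of components of the eight types. We call a function \emph{even} if it is invariant under negation. There are four even types. The involutions act by $v\mapsto-v$, $(u,v)\mapsto(-u,-v)$ and $u\mapsto u+\pi$, so each monomial has a type. A single-site monomial has trivial type exactly if its four exponents are even. Its integral is positive in this case and zero otherwise.

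For $0<b\leq1$ we have
\begin{equation}\label{double}
\bigl(1+b\cos(U-V)\bigr)\bigl(1+b\cos(U+V)\bigr)=1-b^2+2b\cos U\cos V+b^2\cos^2U+b^2\cos^2V.
\end{equation}
Apply this to the factors of \eqref{w}, with $U=u_x-u_y$ and $V=v_x-v_y$, and expand the cosines. We get
\begin{equation}\label{edge}
w(\theta_x-\theta_y)w(\theta'_x-\theta'_y)=\sum_\chi c_\chi\,\chi(u_x,v_x)\chi(u_y,v_y),\qquad c_\chi>0,
\end{equation}
where the $\chi$ are single-site monomials of degree at most $2N$. All eight types occur. Indeed, $\cos U\cos V$ supplies the four types which change sign under rotation by $\pi$, and its square, present since $N\geq2$, supplies the others.

For a finite connected vertex set $A$ let $I_A(\Phi)$ be the integral over $(\theta_A,\theta'_A)$ of $\Phi$ times the weights \eqref{edge} of the edges inside $A$. Call a continuous function $\Phi$ of these spins \emph{$A$-positive} if $I_A(\Phi\chi)\geq0$ for all monomials $\chi$ on $A$ of degree at most $2\Delta N$ at each site. Elements of $\mathcal C$ supported in $A$ are $A$-positive.

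\begin{lem}\label{positive}
\begin{enumerate}
\item If $A_1,\dots,A_n\subset\La$ are disjoint and $\Phi_j$ is $A_j$-positive, then $(\mu_\La\otimes\mu_\La)(\prod_j\Phi_j)\geq0$.
\item For $\Phi_0\in\mathcal C$ supported in $A$ there is $\eta>0$ with the following property. If $\Phi$ is continuous and supported in $A$, $\|\Phi\|_\infty\leq\eta$, and every type occurring in $\Phi$ occurs in $\Phi_0$, then $\Phi_0+\Phi$ is $A$-positive.
\end{enumerate}
\end{lem}

\begin{pf}
For part 1 expand by \eqref{edge} all edges which are not inside some $A_j$. At boundary sites $u=v=0$, so monomials take the values $0$ or $1$ there. Each term factorizes into nonnegative integrals over the $A_j$ and the remaining sites.

For part 2 note that $I_A(\chi)>0$ for every monomial $\chi$ of trivial type. Indeed, choose terms of trivial type in \eqref{edge} outside a spanning tree of $A$. Then choose terms on the tree, starting from the leaves, so that the resulting type at each site is trivial. This contribution is positive and all others are nonnegative. Now consider the finitely many $\chi$ in the definition of $A$-positivity. If the type of $\chi$ occurs in $\Phi_0$, then $I_A(\Phi_0\chi)>0$. Otherwise $I_A(\Phi_0\chi)=I_A(\Phi\chi)=0$ by symmetry.
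\end{pf}

Write $\mu\succeq\mu'$ if $\mu\otimes\mu'$ is nonnegative on $\mathcal C$. If $\mu\succeq\mu'$ and $\mu'\succeq\mu$, then $\mu\otimes\mu'$ annihilates all monomials which are odd under exchange. These span a space containing $f(\theta)-f(\theta')$ for every trigonometric polynomial $f$, so $\mu=\mu'$.

Since $\cos\theta=\cos u\cos v+\sin u\sin v$, we may insert factors $(1+\cos\theta_y)^j$ in Lemma \ref{positive}. Normalizing and letting $j\to\infty$ \emph{pins} $\theta_y$ to $0$. For $\La'\subset\La$ this shows that $\mu_{\La'}\otimes\mu_\La$ is nonnegative on monomials supported in $\La'$. Any two limit points of $\mu_\La$ as $\La\uparrow G$ thus dominate each other, so the limit $\mu_0$ exists. It is a Gibbs measure, invariant under automorphisms and under negation. By Proposition \ref{lro}, $m=\mu_0(z_o)=\mu_0(\cos\theta_o)>0$.

\subsection{Sparse perturbations}

Fix a box $A=\La_k$ with $k\geq1$ and a continuous function $B\geq0$, $B\not\equiv0$, of $\theta_A$. For large $\ell$ let $\La=\La_{\ell^{d+1}}$, and let $a$ run over the $n$ points of $3\ell\Z^d$ with $\La_{2\ell}+a\subset\La$. Then $|\partial\La|/n\to0$ as $\ell\to\infty$. Put
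$$
\Xi_\ell(B)=\mu_\La\Bigl(\prod_aB_a\Bigr)^{1/n}.
$$
A change of boundary condition changes the density in $\La$ by a factor at most $e^{C|\partial\La|}$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\exp\mu(\log B)\leq\liminf_{\ell\to\infty}\Xi_\ell(B)\qquad\text{for all }\mu\in\Ginv\text{ and }B>0.
\end{equation}
Inserting the factors $B_a$ one at a time, we see that $\Xi_\ell(B)$ is a geometric mean of numbers $\kappa(B)$. Here each $\kappa$ is an \emph{$\ell$-environment}, by which we mean a measure $\mu_{\La'}$ with $\La'\supset\La_{2\ell}$, reweighted by some of the $B_a$ with $a\in3\ell\Z^d\setminus\{0\}$ and $A+a\subset\La'$, and normalized.

A magnetic field on $A$ is represented by
$$
H_h(\theta)=\prod_{x\in A}(1+hz_x)(1+h/z_x).
$$
The function $H_1(\theta)=\prod_{x\in A}(2+2\cos\theta_x)$ lies in $\mathcal C$ and contains all four even types. By \eqref{double} the same holds for $H_1(\theta)^2H_1(\theta')$.

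\begin{lem}\label{sparse}
\begin{enumerate}
\item If $B\geq0$ is even and $\|B-H_1\|_\infty$ is small enough, depending only on $A$ and $w$, then $\Xi_\ell(B)\to\mu_0(B)$.
\item If $\Phi$ is even and $A$-positive, then $(\mu_0\otimes\mu)(\Phi)\geq0$ for all $\mu\in\Ginv$.
\end{enumerate}
\end{lem}

\begin{pf}
Suppose that $B^+(\theta)B(\theta')$ is $A$-positive for some continuous $B^+\geq0$, $B^+\not\equiv0$. Given an $\ell$-environment $\kappa$, place this function on each of its blocks and pin $\theta$ on $\partial\La_\ell$. By the Markov property the first copy then has law $\mu_{\La_\ell}$ in $\La_\ell$, while the second has law $\kappa$. Lemma \ref{positive} yields
\begin{equation}\label{upper}
(\mu_{\La_\ell}\otimes\kappa)(\Phi)\geq0\quad\text{whenever $\Phi$ is $A'$-positive for some }A'\subset\La_\ell.
\end{equation}

In the situation of part 1, both $B(\theta)$ and $H_1(\theta)^2B(\theta')$ are $A$-positive by Lemma \ref{positive}. The first fact shows that $\kappa\otimes\mu_{\La'}$ is nonnegative on monomials supported in $\La_\ell$, and the second gives \eqref{upper}. So every limit point $\kappa_\infty$ of $\ell$-environments as $\ell\to\infty$ satisfies $\mu_0\succeq\kappa_\infty\succeq\mu_0$ and equals $\mu_0$. By compactness $\kappa(B)\to\mu_0(B)$ uniformly over the environments, which proves part 1.

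For part 2 put $f(\theta')=\int\mu_0(d\theta)\Phi(\theta,\theta')$ and $B=1-sf$. Since $f$ is even, $H_1(\theta)B(\theta')$ is $A$-positive for small $s>0$. Also $\int\mu_{\La_\ell}(d\theta)\Phi(\theta,\theta')\to f(\theta')$ uniformly. So \eqref{upper} gives $\kappa(f)\geq-o(1)$ uniformly over the environments, and $\limsup_\ell\Xi_\ell(B)\leq1$. By \eqref{jensen}, $\mu(\log(1-sf))\leq0$. Divide by $s$ and let $s\downarrow0$.
\end{pf}

\subsection{Removing the field}

Up to a positive constant,
\begin{equation}\label{linear}
w(\theta_x-\theta_y)=\prod_{j=1}^N\frac{(z_x+r^{2j-1}z_y)(z_y+r^{2j-1}z_x)}{z_xz_y}.
\end{equation}
We call the two linear factors with the same edge and the same $j$ a \emph{mirror pair}. Let $x_0,\dots,x_k$ be a walk in $G$ with $x_0\neq x_k$. Choose a linear factor $l_j$ of the edge $\{x_{j-1},x_j\}$ for each step, in such a way that different steps use different mirror pairs. We call
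$$
f=\prod_{j=1}^k\frac{z_{x_j}}{l_j}
$$
a \emph{walk observable}. It is continuous in $\theta$. Its complex conjugate $\bar f(\theta)=f(-\theta)$ is the observable of the reversed walk with the mirrored factors.

\begin{prop}\label{walk}
For every walk observable $f$ and every $\mu\in\Ginv$ we have $\mu(\re f)=\mu_0(\re f)$.
\end{prop}

\begin{pf}
\textbf{Step 1: Matching polynomials.} For a finite graph $\mathcal B$ with edge weights $a_e\geq0$ let
$$
P_{\mathcal B}(\xi)=\prod_{e=\{v,v'\}}(1+a_e\partial_v\partial_{v'})\prod_v\xi_v .
$$
This is the sum over matchings, with weight $a_e$ for each edge used and $\xi_v$ for each uncovered vertex. For a vertex set $S$ and $\partial_S=\prod_{v\in S}\partial_v$ we have $\partial_SP_{\mathcal B}=P_{\mathcal B-S}$. Call a polynomial \emph{stable} if it does not vanish when all $\re\xi_v>0$. We use the theorem of Lieb and Sokal \cite[Section 2]{LiSo81} in the following form: for $a\geq0$ the operator $1+a\partial_v\partial_{v'}$ maps stable polynomials to stable polynomials.

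Let $C_1,\dots,C_p$ be vertex-disjoint cycles of even length in $\mathcal B$, and let $t$ be real with $|t|\leq2\prod_{e\in C_j}\sqrt{a_e}$ for all $j$. We claim that
\begin{equation}\label{stable}
\prod_{j}(1+t\partial_{C_j})P_{\mathcal B}\quad\text{is stable.}
\end{equation}
For one cycle $C$, take the skew-Hermitian matrix $\Sigma$ with entries $\sqrt{a_e}$ in the forward direction of the cycle, one of them multiplied by $e^{i\beta}$. Then
$$
\det(\operatorname{diag}\xi+\Sigma)=P_C(\xi)-2\cos\beta\prod_{e\in C}\sqrt{a_e}.
$$
This is stable, because the matrix has positive definite Hermitian part. So $(1+t\partial_C)P_C=P_C+t$ is stable. Multiply these polynomials for the $C_j$ and the variables of all other vertices, and apply the operators of all other edges. Since the operators commute, this gives \eqref{stable}.

\medskip
\textbf{Step 2: A zero-free perturbation.} Let the box $A$ contain the walk. For real $s$ with $0<|s|<1$ introduce a new mirror pair
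$$
l_0=z_{x_0}+s^2z_{x_k},\qquad l_0^*=z_{x_k}+s^2z_{x_0}.
$$
Close the walk by a step from $x_k$ to $x_0$ with factor $l_0$, and put $F=fz_{x_0}/l_0=f+O(s^2)$. We show that for suitable constants $c_1,c_2>0$, independent of $s$, $h$ and $\ell$, the block weight
\begin{equation}\label{block}
B^{s,h}=H_h\,\frac{l_0l_0^*}{z_{x_0}z_{x_k}}\,\bigl(1+c_1s(F+\bar F)+c_2s^2|F|^2\bigr)
\end{equation}
satisfies, for small $s$,
\begin{equation}\label{zerofree}
\mu_\La\Bigl(\prod_aB^{s,h}_a\Bigr)\neq0\qquad\text{whenever }\re h>0.
\end{equation}

First omit the last bracket in \eqref{block}. Use \eqref{linear} and $(1+hz)(1+h/z)=hz^{-1}(z+h)(z+1/h)$. The integrand, including $W_\La$, is then a positive multiple of
$$
h^{n|A|}\prod_{y\in\La}z_y^{-D_y}\prod_b\Bigl(\xi_b+\sum_{y\in\La}a_{by}z_y\Bigr).
$$
Here $b$ runs over all linear factors and $a_{by}\geq0$. The constant term $\xi_b$ is $0$, or a positive number (for edges leaving $\La$), or $h^{\pm1}$. The exponent $D_y$ is the number of mirror pairs at $y$, plus one if $y$ lies in a block.

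Form a bipartite graph $\mathcal B$ with one black vertex for each $b$ and $D_y$ white vertices for each $y$. Join $b$ to the white vertices of $y$ with weight $a_{by}$, and put $\xi=0$ on white vertices. Integration extracts the coefficient of $\prod_yz_y^{D_y}$ from the product over $b$, and this coefficient is $P_{\mathcal B}(\xi)/\prod_yD_y!$. By the same formula, deleting a black vertex from $\mathcal B$ corresponds to dividing the integrand by its linear factor. Deleting $i$ white vertices of $y$ corresponds to multiplying the integrand by $z_y^i(D_y-i)!/D_y!$.

The closed walk defines a cycle $C$ in $\mathcal B$ which passes through $l_1$, a white vertex of $x_1$, $l_2$, and so on, ending with $l_0$ and a white vertex of $x_0$. The reversed walk with the mirrored factors defines a cycle $C^*$. If the closed walk visits $y$ exactly $i_y$ times, it uses $2i_y$ different mirror pairs at $y$. So $2i_y\leq D_y$, and all vertices of $C$ and $C^*$ can be chosen distinct. On each of the two cycles the product of the edge weights is $c_0^2s^2$ for a constant $c_0>0$. With $t=c_0s$, the operator $(1+t\partial_C)(1+t\partial_{C^*})$ inserts exactly the last bracket of \eqref{block}, where
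$$
c_1=c_0\prod_y\frac{(D_y-i_y)!}{D_y!},\qquad c_2=c_0^2\prod_y\frac{(D_y-2i_y)!}{D_y!}.
$$
Do this in every block and apply \eqref{stable}. If $\eta>0$ is added to all $\xi_v$, the result has no zeros in $\re h>0$. By Hurwitz's theorem the limit $\eta\downarrow0$ is either zero-free there or identically zero. It is positive for real $h>0$ and small $s$, which proves \eqref{zerofree}.

\medskip
\textbf{Step 3: Analytic continuation.} Fix a small $s$. By \eqref{zerofree} the functions $h\mapsto\Xi_\ell(B^{s,h})$ extend holomorphically from $h>0$ to $\re h>0$. Their modulus is at most $\|B^{s,h}\|_\infty$. For real $h$ near $1$ the weight $B^{s,h}$ is even, nonnegative and close to $H_1$, so by Lemma \ref{sparse} they converge there to $\mu_0(B^{s,h})$, a polynomial in $h$. By Vitali's theorem they converge to this polynomial on the whole half-plane. Now \eqref{jensen} gives
$$
\mu(\log B^{s,h})\leq\log\mu_0(B^{s,h})\qquad\text{for }0<h<1.
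$$
Let $h\downarrow0$. Since $B^{s,0}=1+2c_1s\re f+O(s^2)$ uniformly, we obtain $s\,(\mu(\re f)-\mu_0(\re f))\leq O(s^2)$. Both signs of $s$ are allowed, and the claim follows.
\end{pf}

\begin{prop}\label{twopoint}
For all $\mu\in\Ginv$ and all vertices $o,x$ we have $\mu(\cos(\theta_x-\theta_o))=\mu_0(\cos(\theta_x-\theta_o))$.
\end{prop}

\begin{pf}
Let $x\neq o$. We use the percolation $\Prob_\theta$ defined by \eqref{split} and first show that
\begin{equation}\label{connected}
\mu(z_x\bar z_o)=\mu\bigl(z_x\bar z_o\,\Prob_\theta(o\leftrightarrow x)\bigr).
\end{equation}
By Lemma \ref{perc}, the event $o\not\leftrightarrow x$ is, up to a null set, the countable disjoint union of the events
\begin{itemize}
\item the cluster of $o$ is $S$, for a finite set $S\not\ni x$;
\item the cluster of $x$ is $S$ and $o$ is joined to infinity outside $S$, for a finite set $S\not\ni o$.
\end{itemize}
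Multiply the $\Prob_\theta$-probability of such an event by $W_S$. The product depends on $\theta_S$ only through the increments inside $S$ and the factors $w_{\rm cl}(\nabla_e\theta)$ on the edges leaving $S$. It is thus invariant under the rotation of $\theta_S$ by $2\pi/N$, which multiplies $z_x\bar z_o$ by $e^{\pm2\pi i/N}\neq1$. By the DLR equation in $S$ the event contributes zero. This proves \eqref{connected}.

Next, $\Prob_\theta(o\leftrightarrow x)$ is the increasing limit of the probabilities of a connection inside $\La_n$. By inclusion-exclusion over paths, each of these is a finite integer combination of products $\prod_{e\in E}g(\nabla_e\theta)$, with $E$ a connected edge set joining $o$ and $x$. By Proposition \ref{walk} and \eqref{connected}, applied to $\mu$ and to $\mu_0$, it suffices to show that
\begin{equation}\label{product}
z_x\bar z_o\prod_{e\in E}g(\nabla_e\theta)
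\end{equation}
is a real linear combination of walk observables.

Consider an edge directed from $y$ to $y'$ and put $\zeta=z_{y'}/z_y$. Its linear factors are positive multiples of $z_y(\zeta+\varrho)$, where $\varrho$ runs over the $2N$ distinct numbers $r^{\pm(2j-1)}$. Mirror pairs correspond to pairs $\{\varrho,1/\varrho\}$. Since $w_{\rm op}$ has degree at most $N-1$,
$$
g=\frac{\zeta\,p(\zeta)}{\prod_\varrho(\zeta+\varrho)}
$$
for a real polynomial $p$ of degree at most $2N-2$. The partial fraction expansion of $g$ shows that $\zeta g$ is a real combination of the functions $\zeta/(\zeta+\varrho)$. Up to constants, these are the factors of a step from $y$ to $y'$.

The expansion of $g/\zeta$ shows that $g$ is also such a combination, with coefficients of sum zero. The graph which joins $\varrho$ and $\varrho'$ when $\varrho'\neq\varrho^{\pm1}$ is connected, since $N\geq2$. So $g$ is a real combination of the differences
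$$
\frac\zeta{\zeta+\varrho}-\frac\zeta{\zeta+\varrho'}=(\varrho'-\varrho)\,\frac\zeta{\zeta+\varrho}\cdot\frac1{\zeta+\varrho'},\qquad\varrho'\neq\varrho^{\pm1}.
$$
Each of these describes a step from $y$ to $y'$ and a step back, using different mirror pairs.

Choose a self-avoiding path in $E$ from $o$ to $x$. Then \eqref{product} is the product of $\zeta g$ along this path and of $g$ over the other edges of $E$. In each term of its expansion the edges of the path are traversed once, forwards, and the other edges once in each direction. This directed graph is connected, and it is balanced except for one extra exit at $o$ and one extra entry at $x$. It therefore has an Eulerian trail from $o$ to $x$, and each term is a real multiple of a walk observable.
\end{pf}

\subsection{Identification of the phases}

\begin{pf}[Proof of Theorem \ref{circle}]
Only the last assertion remains. Every element of $\Ginv$ is a unique mixture of ergodic elements of $\Ginv$ \cite[Chapter 14]{Ge11}, and the $\mu_\ph$ are distinct because $m>0$. So it suffices to show that every ergodic $\mu\in\Ginv$ is a rotation of $\mu_0$. All $\mu_\ph$ are then ergodic.

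\medskip
\textbf{Step 1: The magnetization.} Average the identity of Proposition \ref{twopoint} over the translates $x$ of $o$ in a large box. The left side tends to $|\mu(z_o)|^2$ by ergodicity. The limit of the right side is the second moment of the modulus of the spatial average of $z_o$ under $\mu_0$, which is at least $m^2$. On the other hand,
$$
\Phi_0=\cos\theta_o-\cos\theta'_o=2\sin u_o\sin v_o
$$
is even and lies in $\mathcal C$. Lemma \ref{sparse}, applied to all rotations of $\mu$, gives $|\mu(z_o)|\leq m$. Thus $|\mu(z_o)|=m$ for every vertex $o$. Fix $o$ and rotate $\mu$ so that $\mu(z_o)=m$.

\medskip
\textbf{Step 2: Even observables.} We now have $(\mu_0\otimes\mu)(\Phi_0)=0$. Let $\Psi$ be a continuous local function of the same type as $\Phi_0$. For a large box $A$ and small $s$, both functions $\Phi_0\pm s\Psi$ are $A$-positive by Lemma \ref{positive}. Lemma \ref{sparse} gives $(\mu_0\otimes\mu)(\Psi)=0$.

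Let $f$ be even, continuous and local. Write $f=f^++f^-$, where the rotation by $\pi$ multiplies $f^\pm$ by $\pm1$. The choices
$$
\Psi=f^-(\theta)-f^-(\theta')\qquad\text{and}\qquad\Psi=f^+(\theta)\cos\theta'_o-f^+(\theta')\cos\theta_o
$$
give $\mu(f^-)=\mu_0(f^-)$ and $m\,\mu(f^+)=m\,\mu_0(f^+)$. So $\mu$ and $\mu_0$ agree on even functions. In particular $\mu(\cos\theta_y)=m$ for all $y$, and $\mu(\sin\theta_y)=0$ by Step 1.

\medskip
\textbf{Step 3: Odd observables.} Let $f$ be continuous, odd under negation and supported in a finite set $S$, with $|f|\leq1$. Condition $\mu_\La$ on all cosines. The signs $\varsigma_y$ of the sines form a ferromagnetic Ising model without field. In its random-cluster representation $ff_a$ has conditional mean zero unless some cluster meets both $S$ and $S+a$. Hence
$$
|\mu_\La(ff_a)|\leq\sum_{y\in S,\,y'\in S+a}\mu_\La(\varsigma_y\varsigma_{y'})
\leq\sum_{y\in S,\,y'\in S+a}\bigl(\eta^{-2}\mu_\La(\sin\theta_y\sin\theta_{y'})+C\eta\bigr)
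$$
for every $\eta>0$. The second inequality holds because the conditional correlations are nonnegative and the single-site densities are uniformly bounded. Let $\La\uparrow G$ in the outer inequality. Both sides involve only even functions, so we may replace $\mu_0$ by $\mu$. Averaging over $a$ and using ergodicity gives $\mu(f)^2\leq C|S|^2\eta$. Thus $\mu(f)=0=\mu_0(f)$, and $\mu=\mu_0$.
\end{pf}

\section{Entropic loss and limit points}\label{entropy}

In this section boxes are subsets of $\Z^d$.

\begin{prop}\label{attractor}
For $\nu\in\Pinv$, every limit point of $(M_\tau^n\nu)_{n\geq0}$ equals $\int\nu_\ph\,\pi(d\ph)$ for a unique probability measure $\pi$.
\end{prop}

\begin{pf}
Let $\mathsf H$ denote Shannon entropy and $\mathsf s$ the entropy per site of $\Z^d$. The functional $\mathcal F(\nu)=\mathsf s(\nu)+\nu(\log Z_0)$ is bounded on $\Pinv$. Write $Q=Q_\nu$. Since the updates are independent,
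$$
\mathsf s(Q)=\mathsf s(\nu)-Q\bigl(\log p_{\tau,0}(\eta_0|\sigma)\bigr).
$$
Since $Q$ is translation-invariant, $w$ is even and $Z_0$ does not depend on $\tau$,
$$
Q\bigl(\log p_{\tau,0}(\eta_0|\sigma)\bigr)+\nu(\log Z_0)=Q\bigl(\log p_{-\tau,0}(\sigma_0|\eta)\bigr)+(M_\tau\nu)(\log Z_0).
$$
For $k\geq1$ let $\mathcal A_k$ be generated by $\eta_{\La_k}$ and the $\sigma_x$ with $x\in\La_k$ lexicographically smaller than $0$. The chain rule gives
$$
\mathsf s(Q)-\mathsf s(M_\tau\nu)=\lim_n|\La_n|^{-1}\mathsf H(\sigma_{\La_n}|\eta_{\La_n})\leq\mathsf H(\sigma_0|\mathcal A_k).
$$
Combining the three formulas,
$$
\mathcal F(M_\tau\nu)-\mathcal F(\nu)\geq-Q\bigl(\log p_{-\tau,0}(\sigma_0|\eta)\bigr)-\mathsf H(\sigma_0|\mathcal A_k)=:\mathcal D_k(\nu).
$$
The number $\mathcal D_k(\nu)$ is the mean relative entropy of $Q(\sigma_0\in\cdot\,|\mathcal A_k)$ with respect to $p_{-\tau,0}(\cdot|\eta)$. It is nonnegative and continuous in $\nu$. Hence $\sum_n\mathcal D_k(M_\tau^n\nu)<\infty$, and every limit point $\nu'$ has $\mathcal D_k(\nu')=0$ for all $k$.

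By translation invariance and successive conditioning, the law of $\sigma$ given $\eta$ under $Q_{\nu'}$ is then $M_{-\tau}(\eta,\cdot)$. The law of $\eta$ given $\sigma$ is $M_\tau(\sigma,\cdot)$. These two statements give the single-site DLR equations of the $\alpha(\tau)$-grid model on $\DD$. By Proposition \ref{sampling} and Theorem \ref{circle}, $Q_{\nu'}=T_{\alpha(\tau)}\int\mu_\ph\,\pi(d\ph)$ for a unique $\pi$. By Proposition \ref{rotation} this identity is equivalent to $\nu'=\int\nu_\ph\,\pi(d\ph)$.
\end{pf}

\begin{prop}\label{attractorips}
For the rates \eqref{rates} and $\nu\in\Pinv$, every limit point of $S_t\nu$ as $t\to\infty$ equals $\int\tilde\nu_\ph\,\pi(d\ph)$ for a unique probability measure $\pi$.
\end{prop}

\begin{pf}
For $t>0$ the measure $\nu^t=S_t\nu$ charges all cylinders, since the jumps by $\iota$ have rate at least $1$. For a box $\La$ put
$$
\mathcal F_\La(t)=\sum_{\sigma_\La}\nu^t(\sigma_\La)\log\frac{\nu^t(\sigma_\La)}{\prod_{e\subset\La}w(\nabla_e\sigma)},
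$$
so that $|\mathcal F_\La|\leq C|\La|$. The derivative is a sum of contributions of the jumps at the sites $x\in\La$. Each contribution is bounded above by a constant, because the rates are bounded and $\log y\leq y$.

Suppose that $\La_k+x\subset\La$, where $k\geq1$. Let $u$ be the conditional law of $\sigma_x$ given $\sigma_{\La\setminus\{x\}}$, and let $f=u/p_x$. The contribution of $x$ is the expectation of
$$
\sum_{a,b}J_x(a,b)f(a)\log\frac{f(b)}{f(a)}\leq\sum_{a,b}J_x(a,b)\Bigl(f(b)-f(a)-\bigl(\sqrt{f(b)}-\sqrt{f(a)}\bigr)^2\Bigr).
$$
By \eqref{flux} the linear part has expectation $-\nu^t(Y_x(\sigma_x))$. This vanishes, because $w'/w$ is odd and $\nu^t$ is translation-invariant. The sum of squares is at least $c'\|u-p_x\|^2$ for some $c'>0$, since $J_x(a,a+\iota)\geq1$ and $\min f\leq1\leq\max f\leq C$. By Jensen's inequality the contribution is therefore at most $-c'\tilde{\mathcal D}_k(\nu^t)$, where
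$$
\tilde{\mathcal D}_k(\nu)=\nu\bigl(\|\nu(\sigma_0\in\cdot\,|\sigma_{\La_k\setminus\{0\}})-p_0\|^2\bigr).
$$
Integrate over a finite time interval, divide by $|\La|$ and let $\La\uparrow\Z^d$. This shows that $\int_1^\infty\tilde{\mathcal D}_k(\nu^t)\,dt<\infty$. The integrand is uniformly continuous in $t$, being a continuous function of finitely many cylinder probabilities which are Lipschitz in $t$. So it tends to zero. Every limit point thus satisfies the single-site DLR equations, and Proposition \ref{sampling} and Theorem \ref{circle} apply.
\end{pf}

\section{Stationary measures and rotating states}

\begin{pf}[Proof of Theorem \ref{main}]
Take $r$, $N$ and $m$ from Theorem \ref{circle} for $G=\DD$. Proposition \ref{sampling} gives $\nu_\ph(e^{i\sigma_0})=me^{i\ph}$, and $\ph\mapsto\nu_\ph$ is continuous. This is part 1. Parts 2 and 3 are Propositions \ref{rotation} and \ref{attractor}.

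A stationary $\nu\in\Pinv$ is its own limit point, so $\nu=\int\nu_\ph\,\pi(d\ph)$ for a unique $\pi$. By part 2 the dynamics rotates $\pi$ by $\tau$, so stationarity is equivalent to the invariance of $\pi$. If $\tau/2\pi$ is irrational, the uniform distribution is the only invariant $\pi$, and the points $\ph+n\tau$ are dense. Moreover $|(M_\tau^n\nu_\ph)(\psi)|=1$ while $\nu_*(\psi)=0$, so $M_\tau^n\nu_\ph$ does not converge to $\nu_*$. If $\tau/2\pi$ is rational, all orbits on $S^1$ are finite, and the extremal invariant $\pi$ are the uniform distributions on them.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ips}]
Use the rates \eqref{rates}, and let $\tilde m$ be the magnetization in Theorem \ref{circle} for $G=\Z^d$. Parts 1, 2 and 3 follow from Propositions \ref{sampling}, \ref{rotationips} and \ref{attractorips}. The mixing measure of a stationary element of $\Pinv$ is invariant under all rotations and hence uniform, which gives part 4.
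\end{pf}

\end{document}
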